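\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\In}{\operatorname{In}}

\title{Approximating Fair and Efficient Lotteries\\ in Matching Markets with Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of assigning $n$ chores to $n$ agents by a lottery that is $\alpha$-envy-free and $\beta$-Pareto optimal under cardinal disutilities. Garg, Tr\"obst, and Vazirani (2024) asked whether approximately fair and efficient lotteries can be found in polynomial time. The best previous guarantee, by Garg, Tao, and V\'egh (2025), is $\alpha=1$ and $\beta=n$.

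We answer the question both for approximate and for exact efficiency. We achieve $\alpha=\beta=2$, and more generally any $\alpha,\beta>1$ with $1/\alpha+1/\beta=1$. For exact Pareto optimality, we achieve $\alpha=n$, and we show that $\alpha=n^{1/6-\varepsilon}$ is PPAD-complete. This separates chores from goods, where $\alpha=2+\varepsilon$ is achievable. Under the PCP-for-PPAD conjecture, the smallest efficiency loss $\beta-1$ attainable in polynomial time for a large constant $\alpha$ is $\alpha^{-\Theta(1)}$, unless PPAD is in FP.

Our approach resembles the two-stage method of Garg, Tao, and V\'egh (SODA 2022) for markets with few agents: the disutility levels are fixed first, and allocations and prices are then obtained from linear programs.
\end{abstract}

\section{Introduction}\label{sec:intro}

Envy-freeness and Pareto optimality are the standard requirements for allocating items without money. In a one-sided matching market, where each agent receives exactly one item, Hylland and Zeckhauser~\cite{HZ79} showed that both can be met by a lottery derived from a market equilibrium. However, finding any lottery with these two properties is PPAD-complete~\cite{CHR24,TV24}, and so one has to settle for approximations. For goods, constant factors are known. Maximizing Nash welfare gives a Pareto optimal lottery that is envy-free up to a factor $2$~\cite{TV24}, and one can also compute an envy-free lottery that is Pareto optimal up to a factor of about $\mathrm{e}^{1/\mathrm{e}}$~\cite{GTV25ps}.

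This paper is about \emph{chores}, such as shifts or teaching duties. There are $n$ agents and $n$ chores, and agent $i$ has a rational disutility $d_{ij}\ge 0$ for chore $j$. An \emph{allocation} is a doubly stochastic matrix $x$; by the Birkhoff--von Neumann theorem, it can be realized as a lottery over perfect matchings. Row $x_i$ is the \emph{bundle} of agent $i$, and we write $d_i(z)=\sum_j d_{ij}z_j$.

\begin{defi}\label{def:approx}
Let $\alpha,\beta\ge 1$. An allocation $x$ is
\begin{itemize}
\setlength\itemsep{0em}
\item \emph{$\alpha$-envy-free ($\alpha$-EF)} if $d_i(x_i)\le \alpha\, d_i(x_k)$ for all agents $i,k$;
\item \emph{$\beta$-Pareto optimal ($\beta$-PO)} if there is no allocation $y$ such that $\beta\, d_i(y_i)\le d_i(x_i)$ for all $i$, with strict inequality for some $i$.
\end{itemize}
We write EF for $1$-EF and PO for $1$-PO.
\end{defi}

The second notion is the version for chores of the one introduced in~\cite{ILWM17}. The exact properties are invariant under adding a constant to an agent's values, and hence EF and PO allocations of chores exist. The approximate properties are not invariant, and the guarantees for goods do not transfer. Garg, Tr\"obst, and Vazirani~\cite{GTrV24} showed that two natural analogues of Nash welfare lead to unbounded envy, already for two agents. They asked whether approximately fair and efficient allocations of chores can be computed in polynomial time~\cite[Question~1]{GTrV24}.

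The only general guarantee we are aware of is by Garg, Tao, and V\'egh~\cite{GTV25ps}: if all disutilities are positive, then the probabilistic serial mechanism is EF and $n$-PO, and its loss can indeed be linear. This leaves two forms of the question.
\begin{itemize}
\setlength\itemsep{0em}
\item Can $\alpha$ and $\beta$ both be constants?
\item Can $\alpha$ be a constant when $\beta=1$, as for goods? Here, no bound on $\alpha$ in terms of $n$ was known.
\end{itemize}

\subsection{Our contributions}

We show that the answer to the first question is yes (Theorem~\ref{thm:tradeoff}). For the second, the envy factor $n$ is achievable (Theorem~\ref{thm:po}), and a polynomial factor is unavoidable unless PPAD is in FP (Theorem~\ref{thm:hard}). Table~\ref{tab:results} gives the precise bounds. Both algorithms allow zero disutilities.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
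\begin{tabular}{|c|c|l|l|}
\hline
envy $\alpha$ & efficiency $\beta$ & complexity & reference\\ \hline\hline
$1$ & $n$ & polynomial, if all $d_{ij}>0$ & \cite{GTV25ps}\\ \hline
any $\alpha>1$ & $1+1/(\alpha-1)$ & polynomial & Theorem~\ref{thm:tradeoff}\\ \hline
$n$ & $1$ & polynomial & Theorem~\ref{thm:po}\\ \hline
$n^{1/6-\varepsilon}$ & $1$, or even $1+n^{-5/2}$ & PPAD-complete & Theorem~\ref{thm:hard}(i)\\ \hline
any constant $\alpha\ge 1$ & $1+\kappa/\alpha^{15}$ & PPAD-complete under PCP-for-PPAD & Theorem~\ref{thm:hard}(ii)\\ \hline
\end{tabular}
\caption{Finding an $\alpha$-EF and $\beta$-PO allocation. Here $\kappa>0$ is an absolute constant.}\label{tab:results}
\end{table}

Our algorithms resemble the approximation scheme of Garg, Tao, and V\'egh~\cite{GTV22} for markets with a fixed number of agents. Their idea is to commit to a utility level for every agent before looking at prices. Then {\em (I)} an allocation meeting these levels is found by linear programming, and {\em (II)} prices are found from a dual system that becomes linear after a change of variables. A perturbation of the utilities ensures that any allocation from stage {\em (I)} will do. They find the right levels by enumeration, in time exponential in $n$. We only ask for approximate fairness and efficiency, and for this purpose suitable levels can be computed directly.

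The first algorithm takes the levels proportional to the disutilities of the uniform bundle, and as low as feasibility permits. An allocation meeting these levels may have unbounded envy, since one agent may find another's bundle free. In place of perturbing the utilities, we perturb the bundles: each receives a share of the uniform bundle. The point is that this share can be proportional to the common level, however small that is. Every bundle then costs every agent a constant fraction of her level, while her own cost exceeds the level only by a constant factor.

This perturbation is wasteful, and so it is not available when $\beta=1$. The second algorithm looks for a set $J$ of chores that all agents can share efficiently. The level of an agent is her smallest disutility in $J$. An eating procedure finds $J$ such that everybody can take at least $1/n$ from $J$, and only strictly better chores otherwise. With the levels fixed, taking logarithms turns the conditions on the prices into the dual of a transportation problem.

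The main part of the paper is the hardness proof. There, linear programming duality serves as the decoder: from the disutility levels of a given allocation we compute a wage for every chore, and the wages of certain chores encode a solution of a \textsc{Pure-Circuit} instance. Prices were recovered in this way in the reduction for exact envy-freeness~\cite{TV24}. That reduction uses chains of similar agents to show that all budgets are nearly equal. Such an argument loses a factor $\alpha$ at each link, and we cannot hope to recover an equilibrium.

Instead, we use two consequences of envy-freeness that survive for large $\alpha$. First, if some agent has a positive cost but finds all `light' chores free, then every bundle must contain a heavy chore. This determines the rate at which each agent trades disutility for wages. Second, a single agent can constrain the workload of an entire population, by envying its members or by being envied by them. In our gadgets, the wages of the inputs determine what two such agents hold. These two agents control the total work of a population, which in turn sets the wage of the output.

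Some quantitative gaps remain. We do not determine the right exponent between $1/6$ and $1$, nor that between $1$ and $15$. For exact envy-freeness, we do not improve on $\beta=n$.

\subsection{Related work}

Approximate Hylland--Zeckhauser equilibria are PPAD-hard to compute at inverse polynomial accuracy~\cite{CCPY22}, and at constant accuracy under the PCP-for-PPAD conjecture~\cite{BLXZ26}. Polynomial-time algorithms are known for bivalued utilities~\cite{VY21}, for a fixed number of agents or items~\cite{AJT17,GTV22}, and for a certain constant additive error~\cite{LTY26}. Additive guarantees carry over to chores, but give no multiplicative bound when the agents' costs are small compared with their largest disutilities. The factor $2$ for goods extends to all concave utilities~\cite{GTV25nash}.

Without matching constraints, competitive equilibria for chores were characterized in~\cite{BMSY17}. They admit an FPTAS~\cite{BCM22}, whereas exact computation is CLS-complete~\cite{LMTYZ26}. Thus, the matching constraints are essential for our hardness result.

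We use several known tools. The levels in Section~\ref{sec:tradeoff} are those of an egalitarian-equivalent allocation~\cite{PS78}. The procedure in Section~\ref{sec:levels} is a variant of the extension by Katta and Sethuraman~\cite{KS06} of the probabilistic serial mechanism~\cite{BM01} to ties. Our intermediate problem is a variant of threshold games~\cite{PP21}. The reduction in~\cite{CCPY22} also starts from threshold games, and also lets small groups of agents read prices set by large ones.

\paragraph{Overview} Section~\ref{sec:model} introduces wages and the \textsc{Pure-Circuit} problem. Section~\ref{sec:tradeoff} gives the constant-factor algorithm, and Section~\ref{sec:po} the algorithm for exact Pareto optimality. Section~\ref{sec:hard} proves the hardness results.

\section{Models and definitions}\label{sec:model}

For a set $J$ of chores, we let $x_i(J)=\sum_{j\in J}x_{ij}$. Note that both conditions in Definition~\ref{def:approx} become weaker as $\alpha$ and $\beta$ increase.

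\subsection{Wages and regrets}

We refer to the prices of chores as \emph{wages}; they may be negative. Given wages $q\in\R^n$ and \emph{weights} $\lambda\in\R^n_+$, the \emph{payoff} and the \emph{regret} of agent $i$ for chore $j$ are
\[
\pi_i(j)=q_j-\lambda_i d_{ij}\qquad\text{and}\qquad r_{ij}=\max_{j'}\pi_i(j')-\pi_i(j)\ge 0\, .
\]
Adding the same constant to all wages does not change the regrets.

\begin{lemma}\label{lem:wages}
Let $x$ be an allocation.
\begin{enumerate}[(i)]
\item If there are wages and strictly positive weights such that $r_{ij}=0$ whenever $x_{ij}>0$, then $x$ is PO.
\item Assume $x$ is $(1+\eta)$-PO and $d_i(x_i)>0$ for some $i$. Then, by solving one linear program, we can find wages and weights such that $\sum_i\lambda_i d_i(x_i)=1$ and $\sum_{i,j}x_{ij}r_{ij}\le\eta$. Identical chores receive the same wage.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s_i=\max_j\pi_i(j)$. Every allocation $y$ satisfies
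\begin{equation}\label{eq:identity}
\sum_{i,j}y_{ij}r_{ij}=\sum_i\lambda_i d_i(y_i)+\sum_i s_i-\sum_j q_j\, .
\end{equation}
In part {\em (i)}, this shows that $x$ minimizes $\sum_i\lambda_i d_i(y_i)$, and hence it is PO.

For part {\em (ii)}, minimize $t$ over all allocations $y$ with $d_i(y_i)\le t\, d_i(x_i)$ for all $i$. The optimum $t^*$ is at least $1/(1+\eta)$, since $x$ is $(1+\eta)$-PO. The dual program is
\[
\max\ \sum_j q_j-\sum_i s_i\quad\text{ s.t. }\quad q_j-s_i\le\lambda_i d_{ij}\ \ \forall i,j\, ,\quad \sum_i\lambda_i d_i(x_i)=1\, ,\quad\lambda\ge 0\, .
\]
An optimal solution has $s_i=\max_j\pi_i(j)$ and $q_j=\min_i(s_i+\lambda_i d_{ij})$. The latter gives the claim on identical chores. By \eqref{eq:identity}, $\sum_{i,j}x_{ij}r_{ij}=1-t^*\le\eta$.
\end{proof}

\subsection{The \textsc{Pure-Circuit} problem}

An instance of \textsc{Pure-Circuit} consists of variables and gates. Each gate involves three distinct variables, and each variable is the output of exactly one gate. The task is to assign a value in $\{0,1,\bot\}$ to every variable so that all gates are satisfied. There are two kinds of gates.
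\begin{itemize}
\setlength\itemsep{0em}
\item A \textsf{NAND} gate has two inputs and one output. If both inputs are $1$, the output must be $0$. If some input is $0$, the output must be $1$.
\item A \textsf{PURIFY} gate has one input and two outputs. At least one output must be in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs must equal the input.
\end{itemize}

\begin{theorem}[\cite{DFHM24}]\label{thm:pure}
\textsc{Pure-Circuit} is PPAD-complete.
\end{theorem}

The \emph{PCP-for-PPAD conjecture} originates in~\cite{BPR16}. We use it in the following form, which is equivalent to the form for generalized circuits by~\cite{DFHM26}: \emph{there is a constant $\delta>0$ such that satisfying a $1-\delta$ fraction of the gates of a \textsc{Pure-Circuit} instance is PPAD-hard.} A proof of the conjecture was recently announced in~\cite{OpenAI26}. Only Theorem~\ref{thm:hard}(ii) depends on it.

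\section{Constant factors for envy and efficiency}\label{sec:tradeoff}

We begin with the case when both requirements are relaxed. Let $\mu_i=\frac1n\sum_j d_{ij}$ be the disutility of agent $i$ for the uniform bundle. We choose the levels $t\mu_i$, together with an allocation meeting them, by the linear program
\begin{equation}\label{lp:levels}
\min\ t\quad\text{ s.t. }\quad d_i(y_i)\le t\mu_i\ \ \forall i\, ,\quad y\text{ is an allocation}\, ,\quad t\ge 0\, .
\end{equation}
The uniform allocation is feasible with $t=1$.

\begin{theorem}\label{thm:tradeoff}
Let $\alpha,\beta>1$ be rational with $1/\alpha+1/\beta=1$. In any matching market with chores, we can compute an $\alpha$-EF and $\beta$-PO allocation by solving one linear program of polynomial size.
\end{theorem}
\begin{proof}
Let $(y,t)$ be an optimal solution to \eqref{lp:levels}. If $t=0$, then every agent has disutility $0$ in $y$, and $y$ is EF and PO. Otherwise, we let $\xi=\min\{1,(\beta-1)t\}>0$, and output
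\[
x_{ij}=(1-\xi)y_{ij}+\frac{\xi}{n}\, .
\]
With $s=(1-\xi)t+\xi$, all agents $i,k$ satisfy
\[
d_i(x_i)\le s\mu_i\qquad\text{and}\qquad d_i(x_k)\ge\xi\mu_i\, .
\]
If $\xi=1$, all bundles are equal. If $\xi<1$, then $s/\xi\le 1+t/\xi=1+1/(\beta-1)=\alpha$. In both cases, $x$ is $\alpha$-EF.

Further, $s<t+\xi\le\beta t$. If an allocation $z$ had $\beta d_i(z_i)\le d_i(x_i)$ for all $i$, then $(z,s/\beta)$ would be feasible to \eqref{lp:levels} with $s/\beta<t$. Hence, $x$ is $\beta$-PO.
\end{proof}

\section{Pareto optimal allocations with envy factor $n$}\label{sec:po}

For a nonempty set $J$ of chores, we define the \emph{level} of agent $i$ as $\ell_i=\min_{j\in J}d_{ij}$. We call a pair $(i,j)$ \emph{$J$-admissible} if either $j\in J$ and $d_{ij}=\ell_i$, or $j\notin J$ and $d_{ij}<\ell_i$. An allocation $x$ is \emph{$J$-balanced} if it is supported on $J$-admissible pairs and $x_i(J)\ge 1/n$ for all $i$. Every $J$-balanced allocation is $n$-EF, since
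\begin{equation}\label{eq:balanced}
d_i(x_i)\le\ell_i\le n\,\ell_i\, x_k(J)\le n\, d_i(x_k)\qquad\forall i,k\, .
\end{equation}
We first find a set $J$ that has a $J$-balanced allocation, and then select one such allocation that is supported by wages.

\subsection{Choosing the levels}\label{sec:levels}

\begin{lemma}\label{lem:levels}
In polynomial time, we can find a nonempty set $J$ and a $J$-balanced allocation $z$ such that every $z_i(J)$ is an integer multiple of $1/n$.
\end{lemma}
\begin{proof}
We maintain a nonempty set $J$ with the following invariant: the chores outside $J$ can be fully assigned along $J$-admissible pairs so that every agent receives strictly less than one unit. Initially, $J$ contains all chores.

Consider an iteration. Let $T$ be a nonempty set of chores outside $J$, and let $Z$ be the set of agents forming an admissible pair with a chore in $T$. The invariant gives $|T|<|Z|$, and thus $|T|\le|Z|-1\le(1-1/n)|Z|$. By Hall's theorem and the integrality of flows, we can compute an admissible assignment of the chores outside $J$ in which agent $i$ receives an amount $m_i\in\{0,\frac1n,\dots,\frac{n-1}{n}\}$.

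For a set $S$ of agents, let $\Gamma(S)=\{j\in J:\, d_{ij}=\ell_i\text{ for some }i\in S\}$. By a parametric maximum flow computation, we find
\[
\gamma=\min_{S\neq\emptyset}\ \frac{|\Gamma(S)|}{\sum_{i\in S}(1-m_i)}
\]
and a minimizer $S$. We have $\gamma\le 1$, since $\sum_i(1-m_i)=|J|$. By Hall's theorem, we can simultaneously give $\gamma(1-m_i)$ units from $\Gamma(\{i\})$ to every agent $i$. If $\gamma=1$, this completes the assignment to an allocation $z$ with $z_i(J)=1-m_i$, and we stop.

If $\gamma<1$, we give these amounts only to the agents in $S$. This exhausts $\Gamma(S)$, and every agent still has less than one unit. In particular, $J'=J\setminus\Gamma(S)$ is nonempty. When we replace $J$ by $J'$, no level decreases, and the levels of the agents in $S$ strictly increase. Therefore, all pairs in the extended assignment are $J'$-admissible, and the invariant holds for $J'$. As $\Gamma(S)\ne\emptyset$, there are at most $n$ iterations.
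\end{proof}

\subsection{Computing the allocation and the wages}

Let $J$ and $z$ be as in Lemma~\ref{lem:levels}. We look for a $J$-balanced allocation $x$, wages $q$, and positive weights $\lambda$ with
\begin{equation}\label{eq:dual}
\lambda_i(d_{ij}-\ell_i)\ge q_j\quad\forall i,j\, ,\qquad\text{with equality if }x_{ij}>0\, .
\end{equation}
The inequalities certify that a bundle with nonnegative total wage has disutility at least $\ell_i$ for agent $i$. They are the counterpart of the dual system in~\cite{GTV22}.

We set $q_j=0$ and $x_{ij}=z_{ij}$ for $j\in J$. Let $E$ be the set of admissible pairs $(i,j)$ with $j\notin J$, and let $g_{ij}=\ell_i-d_{ij}>0$ on $E$. We assign the chores outside $J$ by an optimal solution to the transportation problem
\begin{equation}\label{lp:transport}
\begin{aligned}
\max\ &\sum_{(i,j)\in E}x_{ij}\log g_{ij}\\
\text{s.t. }\ &\sum_{j:(i,j)\in E}x_{ij}=1-z_i(J)\quad\forall i\, ,\qquad
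\sum_{i:(i,j)\in E}x_{ij}=1\quad\forall j\notin J\, ,\qquad x\ge 0\, .
\end{aligned}
\end{equation}
This is feasible, as shown by $z$.

\begin{lemma}\label{lem:transport}
The resulting allocation $x$ is $J$-balanced and PO.
\end{lemma}
\begin{proof}
It is $J$-balanced by construction. An optimal dual solution $(u,v)$ to \eqref{lp:transport} satisfies $u_i+v_j\ge\log g_{ij}$ on $E$, with equality if $x_{ij}>0$. Let $\lambda_i=\exp(-u_i)$, and let $q_j=-\exp(v_j)$ for $j\notin J$. Then \eqref{eq:dual} holds for all pairs in $E$. For every other pair, $\lambda_i(d_{ij}-\ell_i)\ge0\ge q_j$. If such a pair has $x_{ij}>0$, then $j\in J$ and $d_{ij}=\ell_i$, so both sides are $0$.

By \eqref{eq:dual}, $\pi_i(j)\le-\lambda_i\ell_i$ for all $j$, with equality if $x_{ij}>0$. Lemma~\ref{lem:wages}(i) completes the proof.
\end{proof}

\begin{theorem}\label{thm:po}
In any matching market with chores, we can compute an $n$-EF and PO allocation in polynomial time.
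\end{theorem}
\begin{proof}
By \eqref{eq:balanced} and Lemmas~\ref{lem:levels} and~\ref{lem:transport}, it remains to solve \eqref{lp:transport} exactly. After scaling by $n$, the supplies and demands are integers with total supply at most $n^2$. The successive shortest path algorithm thus needs at most $n^2$ Bellman--Ford computations. Comparing two lengths in these computations amounts to comparing two products of $O(n)$ numbers $g_{ij}^{\pm1}$, which can be done exactly in polynomial time.
\end{proof}

\section{Hardness of approximation}\label{sec:hard}

Section~\ref{sec:network} replaces \textsc{Pure-Circuit} by a problem with a single kind of gate, and Section~\ref{sec:market} constructs the market. In Section~\ref{sec:recover}, we recover wages from a fair and efficient allocation. Section~\ref{sec:gadget} shows that these wages satisfy almost all gates.

\subsection{Threshold networks}\label{sec:network}

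\begin{defi}[threshold network]
A \emph{threshold network} has a set $V$ of $N$ nodes. Each node $v$ has a set $\In(v)\subseteq V$ of one or two inputs, and a threshold $\theta_v\in\{1,4\}$. For $W\in\R^V$, let $\omega_v=\max_{u\in\In(v)}W_u/\theta_v$. We say that $W$ \emph{satisfies} $v$ if
\[
\omega_v\ge 3.5\ \Rightarrow\ W_v\le 1.5\qquad\text{and}\qquad\omega_v\le 1.5\ \Rightarrow\ W_v\ge 14\, .
\]
\end{defi}

\begin{lemma}\label{lem:network}
From a \textsc{Pure-Circuit} instance with $M$ gates, we can construct a threshold network with $N\le 4M$ nodes, such that any $W$ violating $k$ nodes yields an assignment violating at most $k$ gates.
\end{lemma}
\begin{proof}
Every variable is a node. We give a node $v$ the value $0$ if $W_v\ge14$, the value $1$ if $W_v\le1.5$, and $\bot$ otherwise. The output of a \textsf{NAND} gate gets the inputs of the gate and threshold $1$. If this node is satisfied, then so is the gate.

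For a \textsf{PURIFY} gate with input $u$ and outputs $v,w$, we add nodes $v',w'$ with input $u$ and thresholds $\theta_{v'}=1$, $\theta_{w'}=4$. We let $\In(v)=\{v'\}$, $\In(w)=\{w'\}$, and $\theta_v=\theta_w=1$. Assume that these four nodes are satisfied. If $u$ has value $0$ or $1$, then $v',w'$ have the opposite value, and $v,w$ have the value of $u$. Moreover, $v$ has value $0$ if $W_u\ge3.5$, and $w$ has value $1$ if $W_u\le6$. One of these two cases always occurs.
\end{proof}

\subsection{The market}\label{sec:market}

Fix a threshold network and integers $a\ge1$, $b\ge10^4$. The envy factor will be $a$, and $b$ will control the fraction of violated nodes. We set
\[
h=\frac1{ab}\, ,\quad c=\frac1{ab^2}\, ,\quad f=\frac1{a^4b^4}\, ,\quad \tau=\frac{f}{16ab}\, ,\quad \eta=\frac{1}{a^{15}b^{20}}\, ,\quad L=a^2b^3\, ,\quad G=\frac{NLb}{f}=Na^6b^8\, .
\]

\paragraph{Agents} There are $G$ \emph{background agents}. In addition, each node $v$ has $L$ \emph{workers}, $8$ \emph{readers}, $6$ \emph{relays}, an \emph{upper sensor}, and a \emph{lower sensor}. Thus, $n=G+N(L+16)\le 2G$.

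\paragraph{Chores} The chores come in types of identical copies. The \emph{heavy} chores are $3NL$ copies of $R$, and one copy of $B_v$ for each node $v$. The \emph{light} chores are $L+3$ copies of $H_v$ and $7$ copies of $I_v$ for each node $v$, and as many copies of $O$ as are needed to reach $n$ chores. The number of chores other than $O$ is $N(4L+11)\le5NL<G$. From now on, $j$ denotes a type, and $x_{ij}$ is the total amount of this type held by agent $i$. Table~\ref{tab:market} gives the disutilities.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c||c|l|}
\hline
 & $O$ & $I_v$ & $H_v$ & other light & $R$ & $B_u$, $u\in V$\\ \hline\hline
background agent & $0$ & $0$ & $0$ & $0$ & $1$ & $16$\\ \hline
worker of $v$ & $h$ & $1$ & $0$ & $1$ & $1$ & $1$ if $u=v$, and $16$ otherwise\\ \hline
reader of $v$ & $c$ & $0$ & $1$ & $1$ & $1$ & $\theta_v$ if $u\in\In(v)$, and $16$ otherwise\\ \hline
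relay of $v$ & $h$ & $0$ & $2c$ & $1$ & $1$ & $16$\\ \hline
upper sensor of $v$ & $c$ & $1$ & $0$ & $1$ & $1$ & $16$\\ \hline
lower sensor of $v$ & $f$ & $1$ & $0$ & $1$ & $1$ & $16$\\ \hline
\end{tabular}
\caption{Disutilities in the market.}\label{tab:market}
\end{table}

The value $W_v$ will be the wage of $B_v$, on a scale where $O$ pays $0$ and $R$ pays about $1$. The intended behavior is as follows. If an input has a high wage, the readers can earn easily and accept a low wage on $I_v$. This drives the relays to $H_v$. Either they displace workers, or they displace the upper sensor, whose envy then forces the workers to take on heavy chores. The workers end up doing more than $B_v$ alone, so $B_v$ cannot pay well. If all inputs have low wages, the relays stay on $I_v$ and the lower sensor holds little besides $H_v$. The workers must not envy her, so they do almost no heavy chores. Then $B_v$ has to pay well enough to attract somebody else.

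For the rest of the section, let $x$ be an $a$-EF and $(1+\eta)$-PO allocation. The first lemma only uses the bound on envy. Note that every heavy chore has disutility at least $1$, and so agent $i$ holds at most $d_i(x_i)$ units of heavy chores.

\begin{lemma}\label{lem:envy}
The following hold.
\begin{enumerate}[(i)]
\setlength\itemsep{0em}
\item Every agent $i$ has $d_i(x_i)\le a(d_{iO}+f)\le 2/b$.
\item Every agent holds at least $\tau$ units of heavy chores.
\item At least $N$ background agents hold at least $\tau$ units of each of $O$ and $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf Part {\em (i)}:} Some background agent holds at most $5NL/G=5f/b$ units of chores other than $O$. The disutility of agent $i$ for this bundle is at most $d_{iO}+80f/b\le d_{iO}+f$. The second inequality follows from $d_{iO},f\le h$.

{\bf\noindent Part {\em (ii)}:} The nodes have at most $2NL$ agents in total, so the background agents hold at least $NL$ units of $R$. One of them therefore has disutility at least $NL/G=f/b$. Every bundle must have disutility at least $f/(ab)=16\tau$ for her. She finds all light chores free, and each heavy chore costs her at most $16$.

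{\bf\noindent Part {\em (iii)}:} The background agents with $x_{iR}<\tau$ together hold at most $G\tau\le NL/16$ units of $R$. There are at most $10NL$ background agents with $x_{iO}<\tau$, as each holds more than half a unit of other chores. By part {\em (i)}, these together hold at most $10NL\cdot af\le NL/16$ units of $R$. The remaining background agents hold at least $NL/2\ge N$ units of $R$, and hence there are at least $N$ of them.
\end{proof}

\subsection{Recovering the wages}\label{sec:recover}

By Lemma~\ref{lem:envy}(ii), all agents have positive disutility. We can thus apply Lemma~\ref{lem:wages}(ii) to obtain $\lambda$ and $q$, and we shift the wages so that $q_O=0$. Let
\[
\sigma_i=\sum_j x_{ij}r_{ij}\, ,\qquad\sigma=\sum_i\sigma_i\, ,\qquad\zeta=\frac{2b\sigma}{\tau N}\, .
\]
We say that agent $i$ is \emph{tight} on $j$ if $r_{ij}\le\zeta$, that is, if $\pi_i(j)\ge\pi_i(j')-\zeta$ for all $j'$. This notion is invariant under multiplying $(\lambda,q)$ by a positive number. The next lemma fixes the scale.

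\begin{lemma}\label{lem:scale}
In polynomial time, we can rescale $(\lambda,q)$ so that $\zeta\le f/b$ and
\[
q_j\le\zeta\ \text{ for all light }j\, ,\qquad|q_R-1|\le\zeta\, ,\qquad q_{B_v}\le16+\zeta\ \text{ for all }v\, .
\]
\end{lemma}
\begin{proof}
Among the agents in Lemma~\ref{lem:envy}(iii), pick $k$ with $\sigma_k\le\sigma/N$. Her regrets for $O$ and $R$ are at most $\sigma/(\tau N)$, so she is tight on both. Since $\pi_k(O)=0$, we get
\begin{equation}\label{eq:reference}
q_j\le\lambda_kd_{kj}+\zeta\quad\forall j\, ,\qquad\text{and}\qquad q_R\ge\lambda_k-\zeta\, .
\end{equation}
It suffices to show that $\lambda_k>0$ and $\zeta\le\lambda_kf/b$; we then divide by $\lambda_k$.

For any agent $i$ and heavy chore $j$, we have
\[
r_{ij}\ge\pi_i(O)-\pi_i(j)=\lambda_i(d_{ij}-d_{iO})-q_j\ge\frac{\lambda_i}{2}-16\lambda_k-\zeta\, .
\]
By Lemma~\ref{lem:envy}(i) and (ii), it follows that $\lambda_id_i(x_i)\le\lambda_i/2\le16\lambda_k+\zeta+\sigma_i/\tau$. Summing over all agents,
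\begin{equation}\label{eq:total}
1=\sum_i\lambda_id_i(x_i)\le n(16\lambda_k+\zeta)+\frac\sigma\tau\le n(16\lambda_k+2\zeta)\, .
\end{equation}
We now use $\sigma\le\eta$, $n\le2Na^6b^8$, and $1/\tau=16a^5b^5$:
\[
\zeta\le\frac{2b\eta}{\tau N}\le\frac{2b\eta n}{\tau N}\,(16\lambda_k+2\zeta)\le\frac{64f}{b^2}\,(16\lambda_k+2\zeta)\, .
\]
As $128f/b^2\le1/2$, this gives $\zeta\le2048\lambda_kf/b^2\le\lambda_kf/b$. Finally, $\lambda_k=0$ would imply $\zeta=0$, contradicting \eqref{eq:total}.
\end{proof}

We use this scale from now on, and we define $W_v=q_{B_v}$. Note that $\zeta\le10^{-4}f\le10^{-4}c$ and $h=bc\le 10^{-4}$.

We call an agent \emph{loose} if she holds at least $\tau$ units of chores on which she is not tight. The weights of all other agents are essentially determined by the wages. Let
\[
\rho_i=\max\left\{1,\ \max_{j\text{ heavy}}\frac{q_j}{d_{ij}}\right\}\, .
\]

\begin{lemma}\label{lem:weights}
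For every agent $i$, the following hold.
\begin{enumerate}[(i)]
\setlength\itemsep{0em}
\item Agent $i$ is not tight on any light chore $j$ with $d_{ij}=1$.
\item If $i$ is tight on a heavy chore $j$, then $\lambda_i\le1.01\max\{1,q_j/d_{ij}\}$.
\item If $i$ is not loose, then $0.99\rho_i\le\lambda_i\le1.01\rho_i$. If she is also a relay or a sensor, then $0.99\le\lambda_i\le1.02$.
\end{enumerate}
\end{lemma}
\begin{proof}
In part {\em (i)}, $\pi_i(R)-\pi_i(j)=q_R-q_j\ge1-2\zeta>\zeta$. In part {\em (ii)}, the inequality $\pi_i(j)\ge\pi_i(O)-\zeta$ gives $\lambda_i\le(q_j+\zeta)/(d_{ij}-h)$, and the bound follows since $d_{ij}\ge1$.

For part {\em (iii)}, Lemma~\ref{lem:envy} shows that $i$ holds at least $\tau$ units of heavy chores and at least $1/2$ unit of light chores. Hence, she is tight on a heavy chore and on a light chore. The former gives the upper bound by part {\em (ii)}. The latter implies that all her payoffs are at most $2\zeta$, and so $\lambda_i\ge q_j/d_{ij}-2\zeta$ for all heavy $j$. Since $q_R\ge1-\zeta$, we obtain $\lambda_i\ge\rho_i-3\zeta\ge0.99\rho_i$. For relays and sensors, $\rho_i\le1+\zeta$ by Lemma~\ref{lem:scale}.
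\end{proof}

We call a pair $(i,j)$ \emph{exceptional} if $i$ is not tight on $j$, or $i$ is loose, or $i$ is a reader and $j$ is heavy. We say that $i$ \emph{uses} $j$ if $x_{ij}>0$ and $(i,j)$ is not exceptional. A pair $(i,j)$ \emph{belongs to} node $v$ if $i$ is an agent of $v$ or $j\in\{H_v,I_v,B_v\}$. Node $v$ is \emph{good} if the sum of $x_{ij}$ over the exceptional pairs belonging to $v$ is less than $1/4$. In particular, no agent of a good node is loose.

\begin{lemma}\label{lem:good}
All but at most $8N/b$ nodes are good.
\end{lemma}
\begin{proof}
By Markov's inequality and the definition of $\zeta$, the pairs that are not tight carry at most $\tau N/(2b)$ units; if $\sigma=0$, they carry nothing. Hence, at most $N/(2b)$ agents are loose. By Lemma~\ref{lem:envy}(i), the readers together hold at most $8N\cdot2ac=16N/b^2$ units of heavy chores. The exceptional pairs thus carry at most $N/b$ units in total. Each pair belongs to at most two nodes.
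\end{proof}

\subsection{Analysis of a good node}\label{sec:gadget}

Fix a good node $v$. Workers, readers, relays, and sensors will mean those of $v$, unless stated otherwise. Let
\[
p_I=-q_{I_v}\, ,\qquad p_H=-q_{H_v}\, ,\qquad\omega=\max\{1,\omega_v\}\, .
\]
By Lemma~\ref{lem:scale}, $p_I,p_H\ge-\zeta$ and $\omega\le16+\zeta$. The first lemma shows that $p_I$ records the input of the node.

\begin{lemma}\label{lem:premium}
The following hold.
\begin{enumerate}[(i)]
\setlength\itemsep{0em}
\item $0.98\,\omega c\le p_I\le1.02\,\omega c$.
\item Some relay uses $H_v$, or $p_H\le\zeta$.
\item No worker or relay is tight on $O$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf Part {\em (i)}:} Every reader $i$ has $\omega\le\rho_i\le\omega+\zeta$, and so $0.99\omega\le\lambda_i\le1.015\omega$. By Lemma~\ref{lem:weights}(i), a reader can only use $I_v$ and $O$. There are $8$ readers and $7$ copies of $I_v$, and $v$ is good. Thus, some reader $i$ uses $O$. From $\pi_i(O)\ge\pi_i(I_v)-\zeta$, we get $p_I\ge\lambda_ic-\zeta\ge0.98\,\omega c$.

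The relays hold at most $6$ units of $I_v$. Therefore, some other agent $i$ uses $I_v$, and by Lemma~\ref{lem:weights}(i) she is a reader or a background agent. From $\pi_i(I_v)\ge\pi_i(O)-\zeta$, we get $p_I\le\lambda_id_{iO}+\zeta\le1.02\,\omega c$.

{\bf\noindent Part {\em (ii)}:} The workers and sensors hold at most $L+2$ of the $L+3$ units of $H_v$. Hence, $H_v$ is used by a relay or by a background agent $i$. In the latter case, $-p_H=\pi_i(H_v)\ge\pi_i(O)-\zeta=-\zeta$.

{\bf\noindent Part {\em (iii)}:} If a relay uses $H_v$, comparing her payoffs for $H_v$ and $I_v$ gives $p_H\le p_I+\zeta$. By parts {\em (i)} and {\em (ii)}, we thus always have $p_I,p_H\le17c$. So every worker and relay has a chore with payoff at least $-17c$. Her payoff for $O$ is $-\lambda_ih\le-0.99bc<-17c-\zeta$.
\end{proof}

\begin{lemma}\label{lem:low}
If $\omega_v\ge3.5$, then $W_v\le1.5$.
\end{lemma}
\begin{proof}
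We first show that the workers together hold at least $2$ units of chores other than $H_v$.

\paragraph{Case I: no relay uses $I_v$.} By Lemmas~\ref{lem:weights}(i) and~\ref{lem:premium}(iii), the relays only use $H_v$ and heavy chores. They hold at most $12/b$ units of heavy chores, and less than $1/4$ unit in exceptional pairs. Hence, they hold at least $5$ units of $H_v$, which leaves at most $L-2$ units for the workers.

\paragraph{Case II: some relay $i$ uses $I_v$.} From $\pi_i(I_v)\ge\pi_i(H_v)-\zeta$, we get
\[
p_H\ge p_I-2c\lambda_i-\zeta\ge3.43c-2.04c-\zeta>1.3c\, .
\]
The payoff of the upper sensor for $O$ is at least $-1.02c$, so she is not tight on $H_v$. She therefore holds less than $\tau$ units of $H_v$. Every other chore costs her at least $c$, and so her disutility is at least $c/2$. Since $x$ is $a$-EF, each worker's bundle costs her at least $c/(2a)$. Such a bundle contains at least $c/(32a)$ units of chores other than $H_v$. Over all workers, this adds up to at least $Lc/(32a)=b/32\ge2$.

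\medskip

In both cases, at most one of these units is $B_v$, and less than $1/4$ unit is in exceptional pairs. Hence, some worker $i$ uses a chore $j\notin\{H_v,B_v\}$. By Lemmas~\ref{lem:weights}(i) and~\ref{lem:premium}(iii), $j$ is heavy, and $q_j/d_{ij}\le1+\zeta$ by Lemma~\ref{lem:scale}. Since $d_{iB_v}=1$, Lemma~\ref{lem:weights}(ii) and (iii) give $0.99W_v\le0.99\rho_i\le\lambda_i\le1.02$.
\end{proof}

\begin{lemma}\label{lem:high}
If $\omega_v\le1.5$, then $W_v\ge14$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:premium}(i), the payoff of a relay for $I_v$ is at least $-1.53c$. Her payoff for $H_v$ is at most $\zeta-1.98c$, so she is not tight on $H_v$. Lemma~\ref{lem:premium}(ii) now gives $p_H\le\zeta$.

The lower sensor thus has payoff at least $-\zeta$ for $H_v$, and at most $-0.99f<-2\zeta$ for $O$. Together with Lemma~\ref{lem:weights}(i), this shows that she is not tight on any light chore other than $H_v$. She therefore holds less than $\tau$ units of such chores. Her own disutility is at most $2af$, by Lemma~\ref{lem:envy}(i).

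A worker's disutility is at most that of the lower sensor on $H_v$ and on all heavy chores, and it is at most $1$ on all light chores. Hence, the sensor's bundle costs a worker at most $2af+\tau\le3af$. Since $x$ is $a$-EF, every worker has disutility at most $3a^2f$. The workers together hold at most $3a^2fL=3/b<1/4$ unit of $B_v$.

As $v$ is good, $B_v$ is used by an agent $i$ who is not a worker of $v$. By the definition of exceptional pairs, $i$ is not loose, and is not a reader of any node. Thus, $d_{iB_v}=16$ and $\lambda_i\ge0.99$. From $\pi_i(B_v)\ge\pi_i(R)-\zeta$, we conclude that $W_v\ge q_R+15\lambda_i-\zeta\ge14$.
\end{proof}

Lemmas~\ref{lem:good}, \ref{lem:low}, and~\ref{lem:high} together prove the following.

\begin{theorem}\label{thm:reduction}
Given a threshold network with $N$ nodes and integers $a\ge1$, $b\ge10^4$, we can construct a matching market with $n$ chores, where $Na^6b^8\le n\le2Na^6b^8$, in time polynomial in $n$. From any $a$-EF and $(1+a^{-15}b^{-20})$-PO allocation in this market, we can compute in polynomial time a vector $W$ that satisfies all but at most $8N/b$ nodes.
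\end{theorem}

It remains to choose the two parameters.

\begin{theorem}\label{thm:hard}
Consider matching markets with $n$ agents and $n$ chores.
\begin{enumerate}[(i)]
\item For every constant $\varepsilon\in(0,1/6]$, finding an $n^{1/6-\varepsilon}$-EF and PO allocation is PPAD-complete. This remains true if PO is relaxed to $(1+n^{-5/2})$-PO.
\item If the PCP-for-PPAD conjecture holds, then there is a constant $\kappa>0$ such that for every constant $\alpha\ge1$, finding an $\alpha$-EF and $(1+\kappa/\alpha^{15})$-PO allocation is PPAD-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
An EF and PO allocation solves each of these problems. Such allocations are the same as for the market of goods with utilities $\max_{j'}d_{ij'}-d_{ij}$, and finding one in a market of goods is in PPAD~\cite{CHR24,TV24}. For hardness, we start from a \textsc{Pure-Circuit} instance with $M$ gates, and apply Lemma~\ref{lem:network} and Theorem~\ref{thm:reduction}.

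{\bf\noindent Part {\em (i)}:} Let $b=\max\{9N,10^4\}$ and $a=b^{\lceil1/(4\varepsilon)\rceil}$. Then $a^6b^8\le n\le a^6b^9$, which is polynomial in $M$. Further,
\[
n^{1/6-\varepsilon}\le a^{1-6\varepsilon}b^{3/2}\le a\qquad\text{and}\qquad n^{-5/2}\le a^{-15}b^{-20}\, .
\]
Theorem~\ref{thm:reduction} therefore applies to any solution. As $8N/b<1$, all gates are satisfied, and the claim follows from Theorem~\ref{thm:pure}.

{\bf\noindent Part {\em (ii)}:} Let $\delta$ be the constant in the conjecture. We set $b=\max\{\lceil32/\delta\rceil,10^4\}$, $\kappa=2^{-15}b^{-20}$, and $a=\lceil\alpha\rceil\le2\alpha$. Then $\kappa/\alpha^{15}\le a^{-15}b^{-20}$, so Theorem~\ref{thm:reduction} applies. At most $8N/b\le32M/b\le\delta M$ gates are violated.
\end{proof}

\end{document}
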